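\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[A short proof of the Liouville theorem of Dai and Qin]{Scaling spheres without Green's functions: a short proof of the Liouville theorem in outer generalized radially convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Qin proved that the subcritical Dirichlet problem for $\Ds u=f(x,u)$, $0<s\leq1$, has no positive solution in a domain with star-shaped complement, however rough the boundary. We give a short proof of this theorem from the Kelvin transform and the Sobolev inequality. It uses no Green's function, no potential theory in cones, no Alexandrov--Bakelman--Pucci estimate and no bootstrap. One argument covers local and nonlocal equations, the critical order $2s=n$ and the whole space, and it needs weaker assumptions on $f$. The same scheme proves the companion theorem for integral equations of order at most $n$.
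\end{abstract}

\maketitle

{\small {\bf Keywords:} Liouville theorems, method of scaling spheres, fractional Laplacian, H\'enon--Hardy equations, integral equations.

{\bf 2020 MSC} Primary: 35B53; Secondary: 35J91, 35R11.}

\section{Introduction}

\subsection{Liouville theorems on general domains}

A priori bounds for elliptic boundary value problems are often proved by blowing up and applying a Liouville theorem in the limiting domain. Near a corner that domain is a cone, so the classical theorems in $\R^n$ and $\R^n_+$ are not enough. Dai and Qin \cite{DQ} proved a Liouville theorem for
\begin{equation}\label{PDE}
\Ds u=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{outside }\Omega,
\end{equation}
in a class of domains that contains all cones. The purpose of this paper is to give a short proof of their theorem.

Throughout, $n\geq1$, $0<2s\leq n$, $B_R=B_R(0)$, and
\[
\alpha:=\frac{n-2s}{2}\geq0 .
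\]
The center $P$ of \cite{DQ} is placed at the origin.

\begin{defn}\label{dom}
A nonempty open set $\Omega\subseteq\R^n\setminus\{0\}$ is \emph{outer radially convex} if $tx\in\Omega$ for all $x\in\Omega$ and $t\geq1$.
\end{defn}

\begin{rem}
In \cite{DQ} this hypothesis is phrased as ``$\R^n\setminus\overline\Omega$ is g-radially convex''. Definition \ref{dom} says that the spherical cross-sections of $\Omega$ increase with the radius. That is the form given as an equivalent definition in \cite[Remark 1.9]{DQ} and used in the proofs there. We impose neither an equation nor a boundary condition at the origin, so the whole space is covered by $\Omega=\R^n\setminus\{0\}$.
\end{rem}

We consider the following assumptions on $f:\Omega\times[0,\infty)\to\R$.
\begin{itemize}
\item[$(\mathbf{f_0})$] \emph{Subcriticality:} $t^{\alpha+2s}f(tx,t^{-\alpha}\tau)>f(x,\tau)$ for $x\in\Omega$, $\tau>0$, $t>1$.
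\item[$(\mathbf{f_1})$] $f(x,\tau)$ is nondecreasing in $\tau$. This is used only for integral equations.
\item[$(\mathbf{f_2})$] There is $q\in(1,\infty)$, $q\geq\frac n{2s}$, such that for all $R,M>0$ some $h\in L^q(\Omega\cap B_R)$ satisfies
\[
|f(x,\tau)-f(x,\tau')|\leq h(x)|\tau-\tau'|,\qquad x\in\Omega\cap B_R,\quad \tau,\tau'\in[0,M].
\]
\item[$(\mathbf{f_3})$] $\Omega$ contains a set $\mathcal C=\{\rho\omega:\rho>r,\ \omega\in\Sigma\}$, with $r>0$ and $\Sigma\subseteq S^{n-1}$ open and nonempty, such that $f(x,\tau)\geq c|x|^a\tau^p$ on $\mathcal C\times[0,\infty)$. Here $c>0$, $p\geq1$ and
\[
\gamma:=2s+a-\alpha(p-1)>0 .
\]
\end{itemize}

\begin{rem}\label{dict}
A nonlinearity that is subcritical in the sense of \cite[Definition 1.10]{DQ} satisfies $(\mathbf{f_0})$; the parameter there is $\mu=t^{\alpha}$ if $2s<n$ and $\mu=t$ if $2s=n$. By compactness of $[0,M]$, $(\mathbf{f_2})$ is the local $L^q$-Lipschitz condition of \cite[Definition 1.12]{DQ}. It becomes weaker as $q$ decreases. The conditions on the exponents in $(\mathbf{f_3})$ are equivalent to $a>-2s$ and $1\leq p<p_c(a):=\frac{n+2s+2a}{n-2s}$, where $p_c(a)=\infty$ if $2s=n$.
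\end{rem}

For $0<s<1$ we use the pointwise definition
\[
\Ds v(x)=C_{s,n}\,P.V.\!\int_{\R^n}\frac{v(x)-v(y)}{|x-y|^{n+2s}}\dd y
\]
and the space $\mathcal L_s=L^1\big(\R^n,(1+|y|^{n+2s})^{-1}\mathrm dy\big)$. A \emph{classical solution} of \eqref{PDE} is a function $u\geq0$ that is continuous on $\R^n\setminus\{0\}$, is bounded near $0$, vanishes outside $\Omega\cup\{0\}$, and solves the equation pointwise in $\Omega$. We require $u\in C^2(\Omega)$ if $s=1$, and $u\in\mathcal L_s\cap C^{2s+\beta}_{loc}(\Omega)$ for some $\beta>0$ if $s<1$. The nonnegative classical solutions of \cite{DQ} have these properties.

\medskip

Special cases have a long history. Moving spheres were applied to nonexistence in star-shaped domains and their exteriors by Reichel and Zou \cite{RZ}, and by Fall and Weth \cite{FW} for fractional equations with finite energy. For $f=|x|^au^p$ in $\R^n$, the subcritical range was treated by Garc\'ia-Meli\'an \cite{GM} ($s=1$), by Dai and Qin \cite{DQ0}, who introduced the method of scaling spheres, and by Barrios and Quaas \cite{BQ}. See \cite{Xu,LXYZ} for more general nonlinearities in $\R^n$. We know of no proof other than that of \cite{DQ} for general $\Omega$ and $f$.

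\subsection{The direct method of scaling spheres}

\begin{thm}\label{main}
Let $0<s\leq1$, let $\Omega$ be outer radially convex, and let $f$ satisfy $(\mathbf{f_0})$, $(\mathbf{f_2})$ and $(\mathbf{f_3})$. Then no classical solution of \eqref{PDE} is positive in $\Omega$. If in addition $f\geq0$, and $\Omega$ is connected when $s=1$, then every classical solution vanishes identically in $\Omega$.
\end{thm}

\begin{rem}
Theorem \ref{main} contains the main Liouville theorem \cite[Theorem 1.14]{DQ}. That theorem assumes $q=\infty$ if $s<1$ and $q=n$ if $s=1$. For $s=1$ in the whole space it also assumes $n\neq2$, $f\geq0$ and $(\mathbf{f_1})$. Theorem \ref{main} contains \cite[Theorem 1.15]{DQ} as well, and removes from it the Lipschitz boundary, the condition $0\notin\overline\Omega$ and the integrability assumption $(\mathbf A)$.
\end{rem}

If $a>-2s$, then $|x|^a\in L^q_{loc}(\R^n)$ for some $q>\frac n{2s}$. So the model equation is covered even when its weight is singular on $\overline\Omega$.

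\begin{cor}\label{HH}
Let $0<s\leq1$, $a>-2s$ and $1\leq p<p_c(a)$. Then \eqref{PDE} with $f=|x|^au^p$ has no positive classical solution in any outer radially convex set.
\end{cor}

The proof in \cite{DQ} has two halves. The first shows that $|x|^\alpha u$ is nondecreasing along rays. It uses local and fractional Alexandrov--Bakelman--Pucci estimates, separate arguments for starting and for continuing the spheres, and, for $s=1$ in $\R^n$, a lower bound at infinity taken from \cite{DQ0}. The second half improves the resulting lower bound on $u$ by iterating an integral inequality. This needs estimates for the Green function of a cone \cite[Lemma 3.5 and Theorem 1.24]{DQ}, which rest on the boundary Harnack principle and the classification of nonnegative $s$-harmonic functions in cones.

We keep the radial monotonicity and simplify both halves. Let $u_\lambda$ be the Kelvin transform of $u$ in $\partial B_\lambda$, and let $\Phi$ be the fundamental solution.
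\begin{itemize}
\item We test the equation with $(u-u_\lambda-\eps\Phi)^+$ in $B_\lambda$. This function vanishes near the origin and near $\partial\Omega$. Hence we need no information about $\partial\Omega$ or about $u$ at infinity, and the whole space is no longer a special case.
\item One application of dominated convergence both starts the spheres and carries them to infinity.
\item The lower bound $u\geq c|x|^{-\alpha}$ needs no improvement. Touching a dilate of $u$ from below with a fixed bump function already gives a contradiction.
\end{itemize}

These ingredients have precedents. The closest is \cite{BQ}, where radial monotonicity for the H\'enon equation in $\R^n$ is played against the first eigenvalue of a ball. Barrios and Quaas attribute this strategy for $s=1$ to Wang, Li and Hong and to Lin. Our last step is their idea, with a bump function as in \cite{CuL,FQ} in place of the eigenvalue. Their proof of monotonicity uses the Riesz potential representation of $u$ in $\R^n$, which we avoid. The use of sets of small measure goes back to Berestycki and Nirenberg \cite{BN}; for versions based on testing with a positive part, see Terracini \cite{T} and Jarohs and Weth \cite{JW}. Lemma \ref{sign} is the usual kernel comparison, as in \cite{CLZ,DQ}, and subtracting $\eps\Phi$ is the classical device for removable singularities. Our contribution is to combine them into a proof of the general theorem.

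\subsection{The method of scaling spheres in integral form}

Now let $0<2s\leq n$ be arbitrary, and consider
\begin{equation}\label{IE}
u(x)=\int_\Omega K(x,y)f(y,u(y))\dd y,\qquad x\in\Omega,
\end{equation}
with a kernel $K>0$. Write $x^\lambda=\lambda^2x/|x|^2$ and $\Omega_\lambda=\Omega\cap B_\lambda$. We assume the following.
\begin{itemize}
\item[$(\mathbf{H_1})$] $K(x,y)\leq C|x-y|^{2s-n}$ if $2s<n$, and $K(x,y)\leq C\ln\frac{C(1+|x|)(1+|y|)}{|x-y|}$ if $2s=n$.
\item[$(\mathbf{H_2})$] There are $c>0$ and $0<\sigma_1<\sigma_2$ such that $K(x,y)\geq c|x-y|^{2s-n}$ whenever $x,y\in\mathcal C$ and $\sigma_1|x|\leq|x-y|\leq\sigma_2|x|$. Here $\mathcal C$ is the set in $(\mathbf{f_3})$.
\item[$(\mathbf{H_3})$] For $\lambda>0$ and $x\in\Omega_\lambda$, put $W(x,y)=(\lambda/|x|)^{2\alpha}K(x^\lambda,y)-K(x,y)$. Then $W(x,y)>0$ for $y\in\Omega\setminus\overline{B_\lambda}$, and
\[
W(x,y)+(\lambda/|y|)^{2\alpha}W(x,y^\lambda)\geq0\qquad\text{for }y\in\Omega_\lambda\setminus\{x\}.
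\]
\end{itemize}

\begin{thm}\label{mainIE}
Let $\Omega$ be outer radially convex, let $K$ satisfy $(\mathbf{H_1})$--$(\mathbf{H_3})$, and let $f\geq0$ satisfy $(\mathbf{f_0})$--$(\mathbf{f_3})$. If $u\in C(\Omega)$ is a nonnegative solution of \eqref{IE} that is bounded on bounded sets, then $u\equiv0$.
\end{thm}

This contains \cite[Theorem 1.22]{DQ}. Our $(\mathbf{H_3})$ is the condition of the same name there, written for points inside the sphere. Our $(\mathbf{H_2})$ is the second half of theirs, after enlarging $r$. The first half, a lower bound for $K(x_0,y)$ as $|y|\to\infty$, is not needed. We do not revisit the remaining Liouville theorems or the blow-up analysis of \cite{DQ}.

\medskip

Theorem \ref{main} is proved in Section 2 and Theorem \ref{mainIE} in Section 3. We write $q'=q/(q-1)$ and $v^\pm=\max\{\pm v,0\}$. The positive constants $c$ and $C$ may change at each occurrence.

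\section{The direct method of scaling spheres and proof of Theorem \ref{main}}

For $\lambda>0$ let $v_\lambda(x)=(\lambda/|x|)^{2\alpha}v(x^\lambda)$. We use two standard facts, valid for $0<s\leq1$.

\smallskip

\emph{Kelvin transform} (see \cite{CLM} or \cite[Section 3]{BQ}). The map $v\mapsto v_\lambda$ is an involution that preserves $\mathcal L_s$. If $v$ is $C^2$ near $x^\lambda$ (for $s=1$), or $v\in\mathcal L_s$ is $C^{2s+\beta}$ near $x^\lambda$ (for $s<1$), then
\begin{equation}\label{kelvin}
\Ds v_\lambda(x)=(\lambda/|x|)^{n+2s}\big(\Ds v\big)(x^\lambda).
\end{equation}

\emph{Sobolev inequality} (for $s<1$ see \cite[Section 6]{DPV}). Let $\E(v,w)=\int\nabla v\cdot\nabla w$ if $s=1$, and
\[
\E(v,w)=\frac{C_{s,n}}2\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{n+2s}}\dd x\dd y\qquad\text{if }s<1 .
\]
For $q$ as in $(\mathbf{f_2})$, the exponent $2q'$ is finite and at most $\frac{2n}{n-2s}$. Hence there is $S=S(n,s,q,R)$ such that
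\begin{equation}\label{sobolev}
\|\varphi\|_{L^{2q'}}^2\leq S\,\E(\varphi,\varphi)\qquad\text{for all }\varphi\in H^s(\R^n)\text{ supported in }B_R .
\end{equation}

Let $u$ be a positive continuous function on $\Omega$. For $x\in\Omega_\lambda$ put $t=\lambda^2/|x|^2>1$. Then $x^\lambda=tx\in\Omega$ and $u_\lambda(x)=t^\alpha u(tx)$. So $(\mathbf{f_0})$ with $\tau=u_\lambda(x)$ gives
\begin{equation}\label{sub}
(\lambda/|x|)^{n+2s}f(x^\lambda,u(x^\lambda))>f(x,u_\lambda(x)),\qquad x\in\Omega_\lambda .
\end{equation}
Define the open set
\[
D_\lambda=\{x\in\Omega_\lambda:\ u(x)>u_\lambda(x)\}.
\]
The first lemma does not involve the equation and holds for every $s$.

\begin{lem}\label{sweep}
Suppose that
\begin{itemize}
\item[(A)] if $D_\lambda=\emptyset$, then $u<u_\lambda$ in $\Omega_\lambda$;
\item[(B)] for each $R>0$ there is $\delta>0$ such that $|D_\lambda|\geq\delta$ whenever $\lambda<R$ and $D_\lambda\neq\emptyset$.
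\end{itemize}
Then
\begin{equation}\label{mono}
t^\alpha u(tx)\geq u(x)\qquad\text{for all }x\in\Omega,\ t\geq1 .
\end{equation}
\end{lem}

\begin{proof}
The conclusion says that every $D_\lambda$ is empty. Suppose not, and let $\lambda_0=\inf\{\lambda>0:D_\lambda\neq\emptyset\}\in[0,\infty)$. If $\lambda_0>0$, letting $\lambda\uparrow\lambda_0$ shows that $D_{\lambda_0}=\emptyset$, and so $u<u_{\lambda_0}$ in $\Omega_{\lambda_0}$ by (A). By continuity in $\lambda$, each $x\in\Omega$ with $|x|<\lambda_0$ lies outside $D_\lambda$ for $\lambda$ close to $\lambda_0$. The same is trivially true if $|x|>\lambda_0$. Dominated convergence gives $|D_\lambda|\to0$ as $\lambda\to\lambda_0$. By (B), $D_\lambda$ is empty for all $\lambda>0$ in a neighborhood of $\lambda_0$. This contradicts the definition of $\lambda_0$.
\end{proof}

\begin{lem}\label{sign}
Let $0<s<1$, and let $\zeta\in\mathcal L_s$ satisfy $\zeta+\zeta_\lambda\leq0$. Then $\psi=\zeta-\zeta^+\mathbf 1_{B_\lambda}$ satisfies
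\[
\int_{\R^n}\frac{\psi(y)}{|x-y|^{n+2s}}\dd y\in[-\infty,0]\qquad\text{for all }x\in B_\lambda .
\]
\end{lem}

\begin{proof}
For $0<|y|<\lambda$ put $d(y)=|y|\,|x-y^\lambda|/\lambda$. Then
\[
d(y)^2-|x-y|^2=\lambda^{-2}(\lambda^2-|x|^2)(\lambda^2-|y|^2)>0 .
\]
The inversion $y\mapsto y^\lambda$ has Jacobian $(\lambda/|y|)^{2n}$, and $\zeta_\lambda\leq-\zeta\leq\zeta^-$. Therefore
\[
\int_{\R^n\setminus B_\lambda}\frac{\zeta(y)}{|x-y|^{n+2s}}\dd y=\int_{B_\lambda}\frac{\zeta_\lambda(y)}{d(y)^{n+2s}}\dd y\leq\int_{B_\lambda}\frac{\zeta^-(y)}{|x-y|^{n+2s}}\dd y .
\]
This is the claim, since $\psi=\zeta$ outside $B_\lambda$ and $\psi=-\zeta^-$ inside.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ is a classical solution, positive in $\Omega$. For a given $\lambda>0$ put $z=u-u_\lambda$. Then $z+z_\lambda=0$, and by \eqref{kelvin} and \eqref{sub},
\begin{equation}\label{diff}
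\Ds z<f(x,u)-f(x,u_\lambda)\qquad\text{in }\Omega_\lambda .
\end{equation}

\emph{Step 1. Property} (A). Assume $D_\lambda=\emptyset$. Since $z=-u_\lambda\leq0$ outside $\Omega$, we have $z\leq0$ in $B_\lambda\setminus\{0\}$. Suppose $z(x)=0$ at some $x\in\Omega_\lambda$. Then $\Ds z(x)\geq0$. For $s=1$ this holds because $x$ is a local maximum, and for $s<1$ it is Lemma \ref{sign} with $\zeta=\psi=z$. But the right side of \eqref{diff} vanishes at $x$, a contradiction.

\medskip

\emph{Step 2. Property} (B). Fix $R$, let $M=\sup_{\Omega\cap B_R}u$, and take $h$ from $(\mathbf{f_2})$. Let $\lambda<R$ and $D=D_\lambda\neq\emptyset$. In $D$ we have $0<u_\lambda<u\leq M$, so \eqref{diff} gives
\begin{equation}\label{lin}
\Ds z\leq hz\qquad\text{in }D .
\end{equation}

Let $\Phi(x)=|x|^{2s-n}$ if $2s<n$, and $\Phi(x)=\ln(2\lambda/|x|)$ if $2s=n$. Up to constants this is the fundamental solution, so $\Ds\Phi=0$ away from $0$. In both cases $\Phi>0$ on $\overline{B_\lambda}\setminus\{0\}$, $\Phi\to\infty$ at $0$, and $\Phi+\Phi_\lambda>0$. For $\eps>0$ set
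\[
\zeta=z-\eps\Phi,\qquad\varphi=\zeta^+\mathbf 1_{B_\lambda}.
\]
Then $\zeta+\zeta_\lambda\leq0$. The set $\{0<|x|\leq\lambda:\zeta(x)\geq0\}$ is compact, because $z\leq M$ in $B_R\setminus\{0\}$. On this set $z>0$, whereas $z\leq0$ on $\partial B_\lambda$ and outside $\Omega$. Thus $\varphi$ has compact support in $D$, and $0\leq\varphi\leq z$ in $D$. We claim that
\begin{equation}\label{energy}
\E(\varphi,\varphi)\leq\E(\varphi,\zeta)=\int_D\varphi\,\Ds\zeta\dd x .
\end{equation}

For $s=1$, $\zeta\in C^2(D)$, $\varphi$ is Lipschitz, and $\nabla\varphi\cdot\nabla\zeta=|\nabla\varphi|^2$ a.e.\ in $D$. So \eqref{energy} is an integration by parts in $D$.

For $s<1$, we have $\zeta\in\mathcal L_s\cap C^{2s+\beta}_{loc}(D)$. Hence the principal value defining $\Ds\zeta$ converges uniformly on the support of $\varphi$. Near that support $\zeta$ and $\varphi$ are H\"older continuous with an exponent larger than $s$, so both double integrals converge absolutely. The equality in \eqref{energy} follows by symmetrizing over $\{|x-y|>\kappa\}$ and letting $\kappa\to0$. For the inequality, note that $\psi=\zeta-\varphi$ satisfies $\varphi\psi=0$. By Lemma \ref{sign},
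\[
\E(\varphi,\psi)=-C_{s,n}\int_{\{\varphi>0\}}\varphi(x)\int_{\R^n}\frac{\psi(y)}{|x-y|^{n+2s}}\dd y\dd x\geq0 .
\]
This proves \eqref{energy}.

Since $\Ds\zeta=\Ds z$ in $D$, we obtain from \eqref{sobolev}, \eqref{energy}, \eqref{lin} and H\"older's inequality that
\[
\|\varphi\|_{L^{2q'}}^2\leq S\int_Dhz^2\dd x\leq S\|h\|_{L^q(D)}\|z\|_{L^{2q'}(D)}^2 .
\]
As $\eps\downarrow0$, $\varphi$ increases to $z\mathbf 1_D$, whose $L^{2q'}$ norm is finite and nonzero. Hence $\|h\|_{L^q(D)}\geq1/S$. Neither $h$ nor $S$ depends on $\lambda$, so (B) follows from the absolute continuity of the integral of $h^q$.

\medskip

\emph{Step 3. Comparison with a bump function.} By Lemma \ref{sweep}, \eqref{mono} holds. Fix a ball $Q=B_\rho(x_0)$ with $\overline Q\subset\mathcal C$, and put
\[
w(x)=\rho^2-|x-x_0|^2,\qquad\eta=(w^+)^3\in C^2_c(\R^n).
\]
The function $\Ds\eta$ is continuous, and it is negative at points of $Q$ near $\partial Q$. Indeed, for $s=1$ it equals $6w(nw-4|x-x_0|^2)$ in $Q$. For $s<1$ it is negative on $\partial Q$, where $\eta$ attains its minimum $0$. On the rest of $Q$, $\eta$ is bounded below by a positive constant. So there is $\Lambda<\infty$ with
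\begin{equation}\label{bump}
\Ds\eta\leq\Lambda\eta\qquad\text{in }Q .
\end{equation}

For $t>1$ let $U(x)=t^\alpha u(tx)$. By \eqref{mono}, $U\geq\min_{\overline Q}u>0$ on $\overline Q$. Using $(\mathbf{f_3})$ and $p\geq1$, we find
\begin{equation}\label{big}
\Ds U=t^{\alpha+2s}f(tx,t^{-\alpha}U)\geq c\,t^\gamma|x|^aU^p\geq c_0t^\gamma U\qquad\text{in }Q,
\end{equation}
with $c_0>0$ independent of $t$. Let $\eta/U$ attain its maximum $1/m>0$ over $\overline Q$ at $x_1$; then $x_1\in Q$. The function $U-m\eta$ is nonnegative on $\R^n\setminus\{0\}$ and vanishes at $x_1$, so $\Ds(U-m\eta)(x_1)\leq0$. By \eqref{big} and \eqref{bump},
\[
c_0t^\gamma U(x_1)\leq\Ds U(x_1)\leq m\Ds\eta(x_1)\leq\Lambda m\eta(x_1)=\Lambda U(x_1).
\]
Thus $c_0t^\gamma\leq\Lambda$ for all $t>1$, which is impossible since $\gamma>0$. This proves the first assertion.

\medskip

Finally, let $f\geq0$ and let $u$ be any classical solution. By the first assertion, $u(x)=0$ at some $x\in\Omega$. If $s=1$, then $u\equiv0$ by the strong maximum principle for superharmonic functions. If $s<1$, then $0\leq\Ds u(x)=-C_{s,n}\int u(y)|x-y|^{-n-2s}\dd y$, and again $u\equiv0$.
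\end{proof}

\section{The method of scaling spheres in integral form and proof of Theorem \ref{mainIE}}

We again apply Lemma \ref{sweep}. Step 1 below is the Hardy--Littlewood--Sobolev argument of Chen, Li and Ou \cite{CLO}, as adapted in \cite{DQ}. Step 2 replaces the bootstrap by a single inequality.

\begin{proof}[Proof of Theorem \ref{mainIE}]
Suppose $u\not\equiv0$, and put $g=f(\cdot,u)\geq0$. Then $g>0$ on a set of positive measure, so $u>0$ in $\Omega$ by \eqref{IE}.

\medskip

\emph{Step 1. Properties} (A) \emph{and} (B). Fix $R$ and take $h$ from $(\mathbf{f_2})$ with $M=\sup_{\Omega\cap B_R}u$. Let $\lambda<R$, $z=u-u_\lambda$ and $x\in\Omega_\lambda$. By \eqref{IE}, $-z(x)=\int_\Omega W(x,y)g(y)\dd y$, and the integral converges absolutely. By $(\mathbf{H_3})$, it can only decrease if we restrict it to $\Omega_\lambda$ and the image of $\Omega_\lambda$ under inversion. With $N(x,y)=(\lambda/|y|)^{2\alpha}W(x,y^\lambda)>0$, this gives
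\[
-z(x)\geq\int_{\Omega_\lambda}\Big[N(x,y)(\lambda/|y|)^{n+2s}g(y^\lambda)+W(x,y)g(y)\Big]\dd y .
\]
We have $W\geq-N$ by $(\mathbf{H_3})$. So by \eqref{sub} the integrand is strictly larger than $N(x,y)[f(y,u_\lambda(y))-f(y,u(y))]$. This expression is nonnegative outside $D_\lambda$ by $(\mathbf{f_1})$, and at least $-Nhz$ in $D_\lambda$ by $(\mathbf{f_2})$. Hence
\begin{equation}\label{intineq}
z(x)<\int_{D_\lambda}N(x,y)h(y)z(y)\dd y,\qquad x\in\Omega_\lambda .
\end{equation}
When $D_\lambda=\emptyset$, this is (A).

For (B), we use
\[
N(x,y)\leq\Big(\frac{\lambda^2}{|x||y|}\Big)^{2\alpha}K(x^\lambda,y^\lambda),\qquad|x^\lambda-y^\lambda|=\frac{\lambda^2|x-y|}{|x||y|}.
\]
By $(\mathbf{H_1})$, for $x,y\in\Omega_\lambda$ we get $N\leq C|x-y|^{2s-n}$ if $2s<n$, and $N\leq C\ln\frac{C(1+R)^2}{|x-y|}$ if $2s=n$. In both cases $N\leq C_R|x-y|^{-n/q'}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|x|^{-n/q'}$ is bounded from $L^\ell$ to $L^{2q'}$, where $\frac1\ell=\frac1q+\frac1{2q'}<1$. Thus \eqref{intineq} and H\"older's inequality give
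\[
\|z\|_{L^{2q'}(D_\lambda)}\leq C_R\|h\|_{L^q(D_\lambda)}\|z\|_{L^{2q'}(D_\lambda)} .
\]
Since $0<z\leq M$ in $D_\lambda$, either $D_\lambda=\emptyset$ or $\|h\|_{L^q(D_\lambda)}\geq1/C_R$. This proves (B), and so \eqref{mono} holds.

\medskip

\emph{Step 2. The contradiction.} Fix a closed spherical cap $\Sigma'\subset\Sigma$ of positive radius (a point if $n=1$). By \eqref{mono}, the positive function
\[
m(t)=\min_{\theta\in\Sigma'}t^\alpha u(t\theta),\qquad t>r,
\]
is nondecreasing. Given $t$, let $\omega\in\Sigma'$ attain the minimum. With $\sigma=(\sigma_2-\sigma_1)/2$, put
\[
E=\{\rho\theta:\ \theta\in\Sigma',\ |\theta-\omega|<\sigma,\ 1+\sigma_1<\rho<1+\sigma_1+\sigma\}.
\]
Then $|E|\geq c>0$ uniformly in $\omega\in\Sigma'$. Each $y\in E$ satisfies $\sigma_1\leq|y-\omega|\leq\sigma_2$ and $1\leq|y|\leq1+\sigma_2$. In particular
\[
u(ty)\geq(t|y|)^{-\alpha}m(t|y|)\geq c\,t^{-\alpha}m(t).
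\]
Now \eqref{IE}, $(\mathbf{H_2})$ and $(\mathbf{f_3})$ give
\[
m(t)=t^\alpha u(t\omega)\geq t^{\alpha+n}\int_EK(t\omega,ty)\,g(ty)\dd y\geq c\,t^\gamma m(t)^p,
\]
with $c$ independent of $t$. Hence $1\geq c\,t^\gamma m(2r)^{p-1}$ for all $t\geq2r$, which is impossible since $\gamma>0$.
\end{proof}

\end{document}
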